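\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amscd}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[Labellings of a local embedding]{The labellings of a local embedding and Chern classes of weighted blow-ups}
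\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A.~M.~Musta\c{t}\v{a} and A.~Musta\c{t}\v{a} proved that a proper local embedding of Deligne--Mumford stacks $Y\to X$ becomes a union of closed embeddings on an \'etale, surjective, universally closed cover $X'\to X$, and that this cover carries weights which define a push-forward on Chow groups. We give a short proof which needs none of their additional hypotheses. We take for $X'$ the stack of injective labellings of the fibres of $Y\to X$ by $n$ symbols. Locally on $X$ it is covered by $n!$ sections. The weights count these sections, and the push-forward is an average of pullbacks along them. We also derive their formula for the Chern classes of a weighted blow-up from a chain of elementary transformations, without deformation to the weighted normal cone or localization.
\end{abstract}

\maketitle

\section*{Introduction}

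Many morphisms which play the role of closed embeddings in the theory of stacks are embeddings only in the \'etale topology. This is the case for the diagonal of a Deligne--Mumford stack, and for the maps onto the boundary divisors of moduli spaces of stable maps. A local description is enough to define intersection products (A.~Vistoli \cite{vistoli}), but the computation of Chow rings and Chern classes calls for a global one.

Such a description is the main result of A.~M.~Musta\c{t}\v{a} and A.~Musta\c{t}\v{a} in \cite{mm1}. Let $g:Y\to X$ be a proper local embedding, with $Y$ reduced and geometrically unibranch, and with $Y\to g(Y)$ equidimensional of constant generic degree. Theorem 1.30 of \cite{mm1} provides an \'etale, surjective, universally closed morphism $p:X'\to X$ such that $g(Y)\times_XX'$ is a finite union of \'etale, universally closed covers of $Y$. It also provides a probabilistic weight for $p$, which compensates for the failure of separatedness when cycles are pushed forward.

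The proof in \cite{mm1} begins with morphisms which are \'etale on their image, for which $X'$ is obtained by removing relations from a groupoid. The general case requires a special atlas, a factorization of $g$ through a morphism of generic degree one, a network of auxiliary stacks, and a double induction in which these stacks are lifted and glued. In \cite{mm2} the same authors make the lift canonical and give it a functorial presentation, still building it by successive modifications of a network. D.~Rydh \cite{rydh} associates to any unramified morphism an \'etale envelope, defined directly by its functor of points. This solves a different problem: the preimage of $g(Y)$ in the envelope contains a copy of $g(Y)$ itself, and is not in general a union of \'etale covers of $Y$.

In this article we obtain the lift in one step. Let $n$ bound the number of points in the geometric fibres of $g$. A point of $X'$ will be a point of $X$ together with an injective labelling of its fibre by $\{1,\dots,n\}$. Locally on $X$, the stack $Y$ is a disjoint union of $n$ closed subschemes, and the $n!$ ways to number them give $n!$ open sections which cover $X'$. Everything follows from this observation (Proposition \ref{sections}). The map $p$ is representable and \'etale because the sections are open, and universally closed because there are finitely many of them. The covers of $Y$ are the loci where the label is constant. The weight of a point is proportional to the number of sections through it. No induction, stratification or gluing of stacks is needed, and Theorem \ref{main} holds for every proper local embedding.

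What we claim as new is the proof, rather than the stack $X'$, which should be compared with the functorial lift of \cite{mm2}. The idea of parametrizing open pieces of $Y\times_XT$ which embed in $T$ is due to Rydh (\cite{rydh}, Definition 3.1): a labelling is an $n$--tuple of points of his envelope which partition $Y\times_XT$. Our local picture is analogous to his Example 2.2. We use no result of \cite{mm1}, \cite{mm2} or \cite{rydh} in our proofs.

The lift serves in \cite{mm1} to reduce the Chern classes of a weighted blow-up to the case of an embedded centre. That case is settled there by deformation to a weighted normal cone, Atiyah--Bott localization and a weighted Euler sequence. D.~Abramovich, V.~Arena and S.~Obinna (\cite{ao}, Appendix) treat it with integral coefficients, by deformation, a splitting principle and a toric computation; for a $K$--theoretic analogue see \cite{aclp}. We give a direct proof of the formula of \cite{mm1} as well, by joining the pullback of the tangent bundle to the logarithmic tangent bundle through elementary transformations. This is close in spirit to I.~R.~Porteous's argument for ordinary blow-ups (\cite{fulton}, 15.4). Logarithmic tangent bundles were used by P.~Aluffi \cite{aluffi} for ordinary blow-ups along complete intersections.

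The article has two sections. In section 1.1 we construct $X'$, and in section 1.2 we recover the lift of the whole network of $g$. Section 1.3 contains the weights, the main theorem and the push-forward. The second section, which is independent of the first, computes the Chern classes. We do not revisit the results of \cite{mm1} on extended Chow rings and on stable maps.

\section{The \'etale lift of a local embedding}

All stacks are Noetherian Deligne--Mumford stacks, not necessarily separated. A local embedding is a representable unramified morphism of finite type. A proper local embedding is thus finite, and its geometric fibres are finite sets of reduced points.

\subsection{The stack of labellings}

\begin{notation}
Fix a proper local embedding $g:Y\to X$, with schematic image $g(Y)$. For $T\to X$ we write $Y_T:=Y\times_XT$. Let $r(x)$ be the number of points in the geometric fibre of $g$ over $x$. The function $r$ is bounded, as $g$ is finite and $X$ is quasi-compact. Choose any integer $n\geq\max r$, let $L:=\{1,\dots,n\}$, and let $S_n$ be the group of permutations of $L$.
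\end{notation}

\begin{lemma}\label{atlas}
There is an \'etale atlas $U\to X$ such that $Y_U=\bigsqcup_{a\in L}V_a$, where each $V_a\to U$ is a closed embedding, possibly empty.
\end{lemma}

\begin{proof}
Over a suitable \'etale neighbourhood of any point of its target, a finite unramified morphism of schemes is a finite disjoint union of closed embeddings (\cite{stacks}, Tag 04HJ). Choose such a neighbourhood $(U,u)$ of a point $x$ of $X$, and remove from $U$ those closed pieces which do not contain $u$. There remain $r(x)\leq n$ pieces, to which we add $n-r(x)$ empty ones. Finitely many such neighbourhoods cover $X$, and we take their disjoint union.
\end{proof}

We fix this atlas, and regard the $V_a$ as closed subschemes of $U$.

\begin{definition}
A \emph{labelling} over an $X$--scheme $T$ is a locally constant function $\lambda:Y_T\to L$ which is injective on each geometric fibre of $Y_T\to T$. Labellings can be pulled back, and they form a sheaf for the \'etale topology. The pairs $(T\to X,\lambda)$ therefore form a stack $X'$, the \emph{stack of labellings} of $g$. We denote by $p:X'\to X$ the map which forgets $\lambda$.
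\end{definition}

By definition, $X'$ commutes with base change on $X$. Each $\sigma\in S_n$ gives a labelling $\lambda_\sigma$ over $U$, equal to $\sigma(a)$ on $V_a$, and hence a section
$$s_\sigma:U\to X'_U:=X'\times_XU.$$

\begin{proposition}\label{sections}
With the notation above:
\begin{enumerate}
\item The sheaf $X'_U$ is a scheme, and the $s_\sigma$ are open embeddings whose images cover it.
\item Let $T\to U$ be a morphism from the spectrum of a local ring, whose closed point lies over the point $x$ of $X$. Then each labelling over $T$ is the pullback of $\lambda_\sigma$ for exactly $(n-r(x))!$ permutations $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be a labelling over any $U$--scheme $T$. The set $\{\lambda\neq\lambda_\sigma\}$ is closed in $Y_T$, and $Y_T\to T$ is finite. Hence the complement $T_\sigma\subseteq T$ of its image is open. The two labellings agree after pullback along $T'\to T$ if and only if $T'\to T$ factors through $T_\sigma$. In other words, $T_\sigma$ represents the fibre product of $\lambda:T\to X'_U$ and $s_\sigma$.

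Let $t\in T$ have images $u\in U$ and $x\in X$. The fibre of $Y_T$ over $t$ has one point for each of the $r(x)$ indices $a$ with $u\in V_a$. Thus $\lambda$ defines an injection from this set of indices to $L$, and $t\in T_\sigma$ if and only if $\sigma$ extends this injection. There are $(n-r(x))!\geq1$ such permutations.

In particular the $T_\sigma$ cover $T$. So the sheaf $X'_U$ is covered by the open subfunctors $s_\sigma$, each represented by $U$, and this proves (1). If $T$ is local, then $T_\sigma=T$ exactly when $T_\sigma$ contains the closed point, and this proves (2).
\end{proof}

The universal labelling $Y\times_XX'\to L$ gives a decomposition
\begin{equation}\label{decomposition}
Y\times_XX'=\bigsqcup_{i\in L}Y'_i,
\end{equation}
where $Y'_i$ is the open and closed substack on which the label is $i$.

\begin{theorem}\label{lift}
The stack $X'$ is a Deligne--Mumford stack. The morphism $p$ is representable, of finite type, \'etale, surjective and universally closed, and is an isomorphism over $X\setminus g(Y)$. Each $Y'_i\to X'$ is a closed embedding, each $Y'_i\to Y$ is \'etale, surjective and universally closed, and
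$$g(Y)\times_XX'=\bigcup_{i\in L}Y'_i.$$
\end{theorem}

\begin{proof}
The assertions about $p$ are \'etale local on $X$. By Proposition \ref{sections}, $X'_U$ is a scheme covered by $n!$ open sets, each mapping isomorphically to $U$. So $p$ is representable, of finite type, \'etale and surjective, and $X'_U$ is an \'etale atlas of $X'$. The image in $U$ of a closed set $C\subseteq X'_U$ is the closed set $\bigcup_\sigma s_\sigma^{-1}(C)$, and the same holds after any base change. So $p$ is universally closed. If $Y_T$ is empty there is exactly one labelling over $T$, so $p$ is an isomorphism over $X\setminus g(Y)$.

The pullback of $Y'_i\to X'$ along $s_\sigma$ is $V_{\sigma^{-1}(i)}\to U$. Hence $Y'_i\to X'$ is a closed embedding. Moreover $Y'_i\to Y$ is surjective, because every $a\in L$ is of the form $\sigma^{-1}(i)$. It is \'etale and universally closed, being the restriction of a base change of $p$ to an open and closed substack. Finally, as $p$ is flat, $g(Y)\times_XX'$ is the schematic image of (\ref{decomposition}) in $X'$, which is the union of the $Y'_i$.
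\end{proof}

\begin{example}\label{node}
Let $Y$ be the normalization of an irreducible curve $C$ with one node, lying on a smooth surface $X$, and let $n=2$. There is one labelling over a geometric point outside $C$, and there are two over each geometric point of $C$. Thus $X'$ is the surface $X$ with $C$ replaced by an \'etale double cover. This cover is the union of $Y'_1\cong Y$ and $Y'_2\cong Y$, which meet at the two points above the node.
\end{example}

\subsection{The network of a local embedding}

In \cite{mm1} and \cite{mm2} the lift of the network is the means of constructing $X'$. Here it is a consequence, and it is not needed for Theorem \ref{main}.

\begin{definition}
For $I\subseteq L$, let $Y_I$ be the stack whose objects are morphisms $T\to X$ together with pairwise disjoint sections $(y_i)_{i\in I}$ of $Y_T\to T$. Thus $Y_\emptyset=X$ and $Y_{\{i\}}=Y$. The \emph{network} of $g$ consists of the forgetful maps $\phi^I_J:Y_J\to Y_I$, for $I\subseteq J$.
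\end{definition}

As $g$ is unramified and separated, its diagonal is an open and closed embedding, and so is every section of $Y_T\to T$. Hence $Y_I$ is open and closed in a fibre power of $Y$ over $X$, and the $\phi^I_J$ are proper local embeddings.

\begin{theorem}\label{network}
Let $Y'_I:=\bigcap_{i\in I}Y'_i\subseteq X'$, with $Y'_\emptyset=X'$. There are \'etale, surjective, universally closed morphisms $p_I:Y'_I\to Y_I$, each of which is the stack of labellings of a proper local embedding. For $I\subseteq J$ the diagram
$$\begin{CD} Y'_J @>>> Y'_I\\ @V{p_J}VV @VV{p_I}V\\ Y_J @>{\phi^I_J}>> Y_I\end{CD}$$
commutes, its top arrow is a closed embedding, and
$$Y_J\times_{Y_I}Y'_I\cong\bigsqcup_{\iota}Y'_{\iota(J)},$$
where $\iota$ runs over the injections $J\to L$ which are the identity on $I$.
\end{theorem}

\begin{proof}
An object of $Y'_I$ over $T$ is a labelling $\lambda$ together with sections $(y_i)_{i\in I}$ such that $\lambda\circ y_i=i$. These sections are disjoint, and $p_I$ is defined by forgetting $\lambda$. The diagram then commutes. Once the sections are given, to choose $\lambda$ is to label $Y_T\setminus\bigcup_{i\in I}y_i(T)$ by the set $L\setminus I$. These complements define a proper local embedding with target $Y_I$, whose fibres have at most $n-|I|$ points, and $Y'_I$ is its stack of labellings. So Theorem \ref{lift} applies to $p_I$.

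An object of $Y_J\times_{Y_I}Y'_I$ is a labelling $\lambda$ together with disjoint sections $(y_j)_{j\in J}$ such that $\lambda\circ y_i=i$ for $i\in I$. The injection $\iota:j\mapsto\lambda\circ y_j$ is locally constant on $T$. Renaming $y_j$ as $y_{\iota(j)}$ identifies the locus where $\iota$ has a given value with $Y'_{\iota(J)}$.
\end{proof}

\begin{remark}
This is Theorem 1.20 of \cite{mm1}, stated for the intrinsic stacks $Y_I$ used in \cite{mm2}. In generic degree one these are the stacks of \cite{mm1} (see Corollary 1.18 there). Two points of indexing differ. First, each $Y'_{J'}$ occurs $(|J|-|I|)!$ times in the disjoint union, in agreement with the count of chains in \cite{mm1}, Lemma 1.16. Second, in higher generic degree our labels count the points in the fibres of $g$ rather than the branches of $g(Y)$. This is necessary, since a decomposition (\ref{decomposition}) into closed substacks of $X'$ forces $r\leq|L|$.
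\end{remark}

\subsection{Probabilistic weights and push-forwards}

We identify the integral closed substacks of a stack with their generic points.

\begin{definition}[\cite{mm1}, Definition 1.27]\label{weight}
A \emph{probabilistic weight} of a universally closed morphism $F\to G$ is a function $w$ from the points of $F$ to $[0,1]$, with the following properties.
\begin{enumerate}
\item The generic points of $F$ have weight $1$.
\item Let $R$ be a valuation ring with fraction field $K$, and consider a commutative diagram
$$\begin{CD}\Spec K @>{\xi}>> F\\ @VVV @VVV\\ \Spec R @>>> G.\end{CD}$$
Let $D$ be the image of $\xi$. After passing to a valuation ring $R'$ which dominates $R$ in a sufficiently large finite extension $K'$ of $K$, we have
$$w(D)=\sum_iw(P_i).$$
The sum is over all the lifts $\Spec R'\to F$ which extend $\xi$, and $P_i$ is the image of the closed point under the $i$-th lift.
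\end{enumerate}
\end{definition}

In \cite{mm1}, condition (2) is required only for complete $R$, with $R'$ the integral closure of $R$ in $K'$. We will not need completeness.

\begin{theorem}\label{main}
Let $g:Y\to X$ be any proper local embedding. There is a Deligne--Mumford stack $X'$ with an \'etale, surjective, universally closed morphism $p:X'\to X$, such that $g(Y)\times_XX'$ is a finite union of closed substacks $Y'_i$, each with an \'etale, surjective, universally closed morphism to $Y$, and such that $p$ admits a probabilistic weight.

Suppose that $r$ has the same value $r_0$ at all generic points of $X$, as it does when $X$ is irreducible or $g(Y)$ is nowhere dense. Then one can take for $X'$ the stack of labellings of $g$, so that $p$ is an isomorphism over $X\setminus g(Y)$, and
\begin{equation}\label{w}
w(P)=\frac{(n-r(p(P)))!}{(n-r_0)!}.
\end{equation}
\end{theorem}

\begin{proof}
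We start with the second statement. By Theorem \ref{lift}, it only remains to check that (\ref{w}) is a probabilistic weight. On $U$, the function $r$ counts the closed sets $V_a$ through a point, so it cannot decrease under specialization. Hence $r\geq r_0$ and $0<w\leq1$. As $p$ is \'etale, generic points of $X'$ lie over generic points of $X$, and have weight $1$.

Consider a diagram as in Definition \ref{weight}. Choose a scheme \'etale over $\Spec R\times_XU$ with a point above the closed point of $\Spec R$, and let $B$ be the local ring at this point. Since $B$ is flat over $R$, it has a prime above $(0)$. The residue field $K'$ of this prime is finite over $K$. Let $R'$ be a valuation ring of $K'$ dominating the image of $B$. Then $R'$ dominates $R$, and $\Spec R'\to X$ factors through $U$. This is all that we use about $R'$, and it remains true after any further extension.

Let $x_0$ and $x_1$ be the images in $X$ of the generic and closed points of $\Spec R'$. We apply Proposition \ref{sections}(2) to $K'$ and to $R'$. Exactly $(n-r(x_0))!$ permutations induce the labelling $\xi$ over $K'$. Each of them induces an extension of $\xi$ over $R'$, and each extension is induced by exactly $(n-r(x_1))!$ of them. Therefore
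$$(n-r(x_0))!=\sum_{\text{extensions of }\xi}(n-r(x_1))!.$$
Dividing by $(n-r_0)!$ gives $w(D)=\sum_iw(P_i)$. In particular an extension exists, which is the valuative form of universal closedness used in \cite{mm1}.

For the general case, add to $Y$ disjoint copies of the reduced irreducible components of $X$, so as to obtain a proper local embedding $Y^+\to X$ with the same degree at all generic points of $X$. Let $X'$ be its stack of labellings, which has a probabilistic weight by the above. Theorem \ref{lift} gives closed substacks $(Y^+)'_i$ of $X'$. Their open and closed parts $Y'_i:=(Y^+)'_i\times_{Y^+}Y$ are \'etale, surjective and universally closed over $Y$. They satisfy (\ref{decomposition}), so their union is $g(Y)\times_XX'$.
\end{proof}

\begin{remark}
In \cite{mm1} the weight is normalized at ``the'' generic point. The last paragraph of the proof serves only to normalize it at all generic points at once when $X$ is reducible. For arbitrary $g$, the stack of labellings of $g$ itself has all the properties in Theorem \ref{lift}, and (\ref{w}) with $r_0:=\min r$ satisfies condition (2) of Definition \ref{weight}, by the same count.
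\end{remark}

The sections $s_\sigma$ also give the push-forward. Let $X$ be of finite type over a field. Recall that the groups $Z_k$ of $k$--cycles, and the groups $W_k=\bigoplus_{\dim V=k+1}\kappa(V)^*$ of rational functions on integral closed substacks, form sheaves for the \'etale topology. The divisor map $W_k\to Z_k$ is a morphism of sheaves, and $A_k$ is its cokernel on global sections, tensored with $\QQ$ (\cite{gillet}, \S4; \cite{vistoli}, \S3).

\begin{proposition}\label{push}
Let $X'$ be the stack of labellings of $g$, and let $w$ be given by (\ref{w}) with $r_0=\min r$. Then the formula
$$p_*[V]=w(V)\deg(V/p(V))\,[p(V)]$$
defines a homomorphism $p_*:A_k(X')\to A_k(X)$, and $p_*p^*$ is multiplication by $n!/(n-r_0)!$. In particular $p^*$ is injective, and so is each $p_I^*$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a section over $X'$ of $Z_k$ or of $W_k$, and consider the section $\sum_\sigma s_\sigma^*\alpha$ over $U$. Since $p$ is \'etale, it identifies the stalks at corresponding geometric points. By Proposition \ref{sections}(2), the germ of our section at a geometric point above $x\in X$ is $(n-r(x))!$ times the sum of the germs of $\alpha$ along the geometric fibre of $p$. This depends only on the induced geometric point of $X$. So the two pullbacks to $U\times_XU$ agree, and the section descends to a section $\tr(\alpha)$ over $X$.

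The map $\tr$ commutes with the divisor map, because each $s_\sigma^*$ does. Hence it passes to Chow groups, and clearly $\tr\circ p^*=n!$. For an integral closed substack $V\subseteq X'$, exactly $\deg(V/p(V))$ points in the fibre over a geometric generic point of $p(V)$ belong to $V$. The description of germs thus gives
$$\tr[V]=(n-r(p(V)))!\,\deg(V/p(V))\,[p(V)],$$
so that $p_*=\tr/(n-r_0)!$. The claim about $p_I$ follows from Theorem \ref{network}.
\end{proof}

\section{The Chern classes of a weighted blow-up}

From now on stacks are of finite type over $\CC$, and Chow rings have rational coefficients. For any morphism $\tilde X\to X$, the projection $\tilde X\times_XX'\to\tilde X$ is again a stack of labellings. By Proposition \ref{push}, identities in the Chow groups of a blow-up along a local embedding can therefore be checked over $X'$, where the centres $Y'_i$ are embedded. We now treat an embedded centre.

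\subsection{Weighted blow-ups and logarithmic vector fields}

Let $Y$ be a smooth connected closed substack, of positive codimension, in a smooth stack $X$. As in \cite{mm1}, consider a filtration $\cO_X=\cI_0\supseteq\cI_1=\cI_Y\supseteq\cI_2\supseteq\dots$, with $\cI_k\cI_l\subseteq\cI_{k+l}$, such that
\begin{enumerate}
\item $\cI_k\cap\cI_Y^2=\sum_{l=1}^{k-1}\cI_l\cI_{k-l}$ for $k\geq2$;
\item for $k\geq 1$ the image $\cC_k$ of $\cI_k$ in $\cI_Y/\cI_Y^2$ is a subbundle, which is zero for large $k$.
\end{enumerate}
The part of weight $k$ of the normal bundle is $\cQ_k:=(\cC_k/\cC_{k+1})^\vee$.

\'Etale locally near $Y$, choose coordinates $x_1,\dots,x_N$ on $X$ and weights $b_i\geq0$ such that, for each $k\geq1$, the $x_i$ with $b_i\geq k$ lie in $\cI_k$ and give a basis of $\cC_k$. We may assume that those of positive weight generate $\cI_Y$. By (1) and induction on $k$, the ideal $\cI_k$ is generated by the monomials of weight at least $k$.

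The weighted blow-up $f:\tilde X\to X$ is the stack-theoretic $\Proj$ of $\bigoplus_k\cI_k$ (\cite{qr}; see also \cite{aclp}, \S2.1). It is an isomorphism over $X\setminus Y$. Over the coordinate neighbourhood above it has one \'etale chart for each index of positive weight. If $b_1>0$, say, the corresponding chart has coordinates $s,y_2,\dots,y_N$, with
\begin{equation}\label{chart}
x_1=s^{b_1},\qquad x_i=s^{b_i}y_i\quad(i\geq2).
\end{equation}
The exceptional divisor $j:E\hookrightarrow\tilde X$ is given by $s=0$. We write $E$ also for its class, and $\pi:E\to Y$ for the projection.

\begin{remark}
In \cite{mm1}, $\tilde X$ is introduced as the canonical smooth stack over the ordinary $\Proj$. This is the stack above when the weights have greatest common divisor $1$, since the stabilizers of $f$ are then trivial in codimension one. For other weights, the description of $E$ in \cite{mm1} as a weighted projective fibration, and the Chern class formula, both require the stack-theoretic $\Proj$.
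\end{remark}

\begin{lemma}\label{chain}
There is a chain of locally free sheaves $f^*\cT_X=\cF_0\supseteq\cF_1\supseteq\dots$ such that $\cF_k=\cT_{\tilde X}(-\log E)$ for large $k$, and
$$\cF_{k-1}/\cF_k\cong j_*\big(\pi^*\cC_k^\vee\otimes\cO_E(-(k-1)E)\big)\qquad\text{for all }k\geq1.$$
\end{lemma}

\begin{proof}
The differential of $f$ embeds $\cT_{\tilde X}(-\log E)$ in $f^*\cT_X$. Define
$$\cF_k:=\cT_{\tilde X}(-\log E)+f^*\cT_X(-kE)\subseteq f^*\cT_X.$$
On the chart (\ref{chart}), the forms
$$s^{-b_1}dx_1=b_1\frac{ds}{s},\qquad s^{-b_i}dx_i=dy_i+b_iy_i\frac{ds}{s}\quad(i\geq2)$$
are a basis of $\Omega_{\tilde X}(\log E)$. Let $\partial_i$ be the basis of $f^*\cT_X$ dual to the $dx_i$. Then $\cT_{\tilde X}(-\log E)$ has the basis $s^{b_i}\partial_i$, and $\cF_k$ has the basis $s^{\min(k,b_i)}\partial_i$.

It follows that $f^*\cT_X(-(k-1)E)\to\cF_{k-1}/\cF_k$ is surjective. Its kernel is generated by the $s^k\partial_i$ with $b_i\geq k$ and the $s^{k-1}\partial_i$ with $b_i<k$. This is also the kernel of the natural surjection from $f^*\cT_X(-(k-1)E)$ to the sheaf in the statement, which is induced by the dual of $\cC_k\subseteq\Omega_X|_Y$.
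\end{proof}

\subsection{Chern classes of elementary transformations}

We use two standard facts (\cite{fulton}, Theorems 3.3 and 6.3, Proposition 14.1; for stacks see \cite{vistoli}, \cite{kresch}). The first is the projective bundle formula: for a bundle $\cF$ of rank $\rho$ on a smooth stack $M$, the classes $1,\zeta,\dots,\zeta^{\rho-1}$, with $\zeta=c_1(\cO(1))$, form a basis of $A(\PP(\cF))$ over $A(M)$. The second is the excess intersection formula: if a section of a bundle $\cV$ on a smooth stack $P$ has smooth zero scheme $Z$, then $c_{top}(\cV)$ is the push-forward of $c_{top}(\cV|_Z/\cN_{Z|P})$.

\begin{notation}
For a vector bundle $\cV$ of rank $m$, define the polynomials
$$c(\cV(t)):=\sum_{i=0}^mc_i(\cV)(1+t)^{m-i},\qquad \chi_\cV(z):=\sum_{i=0}^m(-1)^ic_i(\cV)z^{m-i}.$$
Both are multiplicative in exact sequences, and $\chi_\cV(t-1)=(-1)^mc(\cV(-t))$. For a line bundle $\mathcal{L}$ we have $\chi_\cV(c_1(\mathcal{L}))=c_{top}(\cV^\vee\otimes\mathcal{L})$.
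\end{notation}

For varieties, the next lemma follows from Riemann--Roch without denominators (\cite{fulton}, Theorem 15.3). We give a direct proof which applies to stacks. It uses the classical description of an elementary transformation on the projective bundle, due to M.~Maruyama.

\begin{lemma}\label{elementary}
Let $j:E\hookrightarrow M$ be a smooth divisor in a smooth stack, and let
$$0\to\cF'\to\cF\to j_*\cG\to0$$
be exact, with $\cF$ a vector bundle on $M$ and $\cG$ a vector bundle on $E$. If $\gamma\in A(M)[t]$ satisfies $j^*\gamma(t)=c(\cG(t))$, then
$$c(\cF')\,\gamma(0)=c(\cF)\,\gamma(-E).$$
\end{lemma}

\begin{proof}
Let $\rho=\rk\cF$ and $m=\rk\cG$; we may assume $m\geq1$. Let $\cK$ be the kernel of $\cF|_E\to\cG$, and let $e=j^*E$. Denote by $\Delta(z)$ the value at $t=e$ of the polynomial $(\chi_\cG(z+t)-\chi_\cG(z))/t$. We claim that
\begin{equation}\label{claim}
\chi_{\cF'}(z)-\chi_\cF(z)=j_*\big(\chi_\cK(z)\Delta(z)\big).
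\end{equation}
Both sides have degree less than $\rho$ in $z$. It is therefore enough to compare them at $z=\zeta$ on the bundle $P=\PP(\cF)$ of rank one quotients of $\cF$, where $\chi_\cF(\zeta)=0$. We omit pullbacks from the notation.

The composition $\cF'\to\cF\to\cO(1)$ is a section of $\cV:=(\cF')^\vee(1)$. Locally $\cF$ has a basis $v_1,\dots,v_\rho$ such that $sv_1,\dots,sv_m,v_{m+1},\dots,v_\rho$ is a basis of $\cF'$, where $s$ is an equation of $E$. So the zero scheme of the section is $Z=\PP(\cG)$. Inside the divisor $\PP(\cF|_E)$, the stack $Z$ is cut out by a regular section of $\cK^\vee(1)$. Hence its class in this divisor is $\chi_\cK(\zeta)$, and
$$c(\cN_{Z|P})=(1+e)\,c(\cK^\vee(1)).$$
On $Z$ there are exact sequences
$$0\to\cG(-E)\to\cF'|_Z\to\cK\to0,\qquad 0\to\cS\to\cG\to\cO(1)\to0,$$
the second of which defines $\cS$. They give
$$c(\cV|_Z)=(1+e)\,c(\cK^\vee(1))\,c(\cS^\vee(1)\otimes\cO(E)).$$
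The excess bundle $\cV|_Z/\cN_{Z|P}$ has rank $m-1$, so its top Chern class is $\chi_\cS(\zeta+e)$. This equals $\Delta(\zeta)$, because $\chi_\cG(z)=(z-\zeta)\chi_\cS(z)$ on $Z$. Thus $\chi_{\cF'}(\zeta)=c_{top}(\cV)$ is the push-forward of $\chi_\cK(\zeta)\Delta(\zeta)$ from $\PP(\cF|_E)$, and (\ref{claim}) follows.

At $z=-1$, equation (\ref{claim}) reads $c(\cF')-c(\cF)=j_*(c(\cK)\delta)$, where $\delta$ is the value at $t=e$ of $j^*(\gamma(-t)-\gamma(0))/t$. We multiply by $\gamma(0)$. Since $c(\cK)\,j^*\gamma(0)=j^*c(\cF)$, the projection formula yields
$$\gamma(0)\big(c(\cF')-c(\cF)\big)=c(\cF)\,j_*\delta=c(\cF)\big(\gamma(-E)-\gamma(0)\big),$$
which is the required identity.
\end{proof}

We can now deduce Theorem 2.13 of \cite{mm1}.

\begin{theorem}\label{chern}
Let $f:\tilde X\to X$ be the weighted blow-up of section 2.1. Assume that each $c_i(\cQ_k)$ is the restriction of a class $q_{k,i}\in A^i(X)$, with $q_{k,0}=1$, and let
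$$q_k(t):=\sum_{i=0}^{\rk\cQ_k}f^*q_{k,i}\,(1+t)^{\rk\cQ_k-i}.$$
Then
$$c(\tilde X)=f^*c(X)\,(1+E)\prod_{k\geq1}\frac{q_k(-kE)}{q_k(0)}.$$
\end{theorem}

\begin{proof}
The bundle $\cC_k^\vee$ has a filtration with quotients $\cQ_l$, $l\geq k$. So Lemma \ref{elementary} applies to the inclusion $\cF_k\subseteq\cF_{k-1}$ of Lemma \ref{chain}, with $\gamma(t)=\prod_{l\geq k}q_l(t-(k-1)E)$. It gives
$$\frac{c(\cF_k)}{c(\cF_{k-1})}=\prod_{l\geq k}\frac{q_l(-kE)}{q_l(-(k-1)E)}.$$
The product over all $k\geq1$ telescopes to
$$c(\cT_{\tilde X}(-\log E))=f^*c(X)\prod_{l\geq1}\frac{q_l(-lE)}{q_l(0)}.$$
Finally, the quotient of $\cT_{\tilde X}$ by $\cT_{\tilde X}(-\log E)$ is $j_*\cO_E(E)$. Lemma \ref{elementary} with $\gamma(t)=1+E+t$ gives $c(\tilde X)=(1+E)\,c(\cT_{\tilde X}(-\log E))$.
\end{proof}

\end{document}
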